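\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section} \numberwithin{theorem}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F_2}
\newcommand{\E}{\mathbb E}
\newcommand{\Sp}{\mathbb S}
\newcommand{\M}{\mathbf M}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\title{Products of area-minimizing surfaces modulo two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study whether the Cartesian product of two unoriented area-minimizing surfaces is
area-minimizing. For cycles in closed Riemannian manifolds we answer this question. The product may
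exceed the least volume in its homology class by an arbitrarily large factor, and for a fixed first
cycle we compute the worst possible factor. As a result, a cycle has minimizing products with all
minimizing cycles if and only if it is calibrated by a measure on cocycles modulo two. For the
Plateau problem in Euclidean space we prove that the product is minimizing when one surface is
certified by projections or slicing and the other is an arbitrary minimizer; the unrestricted
Euclidean case remains open. The positive results rest on an unoriented version of Federer's
product inequality for the comass, which, unlike the oriented version, holds in all dimensions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}

Throughout the article chains, cochains and homology have coefficients in the field $\F$ with two
elements. For a closed Riemannian manifold $M$ and a class $\alpha\in H_p(M)$, let $\|\alpha\|$ be
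the least volume of a cycle in this class. A cycle of volume $\|\alpha\|$ in the class $\alpha$ is
called \emph{minimizing}.

If $S\subset M$ and $T\subset M'$ are minimizing cycles in the classes $\alpha$ and $\beta$, then
$S\times T$ is a cycle of volume $\|\alpha\|\,\|\beta\|$ in the class $\alpha\times\beta$ of the
Riemannian product $M\times M'$. The \emph{product problem} asks whether $S\times T$ is minimizing
as well. Our first result says that it can be very far from that.

\begin{theorem}
\label{Theorem_counter}
For any $p,q\ge1$ and $\eps>0$ there exist closed connected Riemannian manifolds $M$, $M'$ and
classes $\alpha\in H_p(M)$, $\beta\in H_q(M')$ such that
$$
 \|\alpha\times\beta\|<\eps\,\|\alpha\|\,\|\beta\|.
$$
\end{theorem}

The larger part of the article identifies the exact obstruction. The results are as follows.
\begin{enumerate}
\item We attach to $\alpha$ a number $\|\alpha\|_*\le\|\alpha\|$, the best lower bound for its
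volume provided by a \emph{calibration modulo two}. Theorem \ref{Theorem_main} states that for
every $q\ge1$
$$
 \inf_{M',\ 0\ne\beta\in H_q(M')}\frac{\|\alpha\times\beta\|}{\|\beta\|}=\|\alpha\|_*.
$$

\item We deduce that $S\times T$ is minimizing for all minimizing $T$ exactly when $S$ is
calibrated modulo two, and that one-dimensional $T$ suffice to test this property, see Corollary
\ref{Corollary_criterion}.

\item We prove an inequality for exterior products of simple covectors, Theorem
\ref{Theorem_comass}. Its oriented analogue is Federer's product question, which is known to have a
negative answer.

\item We give an affirmative answer to the product problem in $\R^m\times\R^n$ when one of the two
surfaces admits a \emph{slicing system}, with no condition on the other, see Theorem
\ref{Theorem_Euclid}.
\end{enumerate}

We stress what is \emph{not} proved. Our counterexamples use the topology of the ambient
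manifolds, and we do not decide whether the product of two arbitrary solutions of the unoriented
Plateau problem in Euclidean spaces is a solution.

The definitions and statements are collected in Section \ref{Section_setup}, and their
consequences in Section \ref{Section_corollaries}. Sections
\ref{Section_determinants}--\ref{Section_Euclid} contain the proofs.

\subsection{Historic overview}

The product problem goes back to a question of Federer \cite{Fe} on the comass of the exterior
product of two forms living on orthogonal subspaces. It was taken up by Morgan \cite{M2}; see also
the problem list \cite{Br} and the recent account in \cite{Zh}. The answer depends on the
coefficients.

For real coefficients, Morgan \cite{M2} obtained an affirmative answer when one factor has
dimension or codimension at most two, and when both have dimension three or both have codimension
three. Z\"ust \cite{Zu} showed that in general the product of two calibrations need not be a
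calibration.

For integer coefficients the answer is negative, because a multiple of a minimizing surface need
not be minimizing. We refer to Liu \cite{L1} for the Euclidean examples and for the failure in
homology of closed Riemannian manifolds.

Modulo two there are no multiplicities, so this source of counterexamples is absent. There is also
no integration of differential forms, and minimality is proved by other means: by projections onto
planes, as in Morgan \cite{M1} and Liu \cite{L2}, by area-nonincreasing retractions, as in Lawlor
\cite{La}, or by slicing, as in Lawlor--Morgan \cite{LM}. Products of cones which satisfy Lawlor's
criterion are known to be minimizing, see \cite{La}, \cite{Zh}. The fibers of a retraction are
disjoint, and this makes it easy to multiply them by a second space. The new feature of our
positive results is that the slices may overlap in an arbitrary way, while nothing is assumed about
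the second factor beyond its minimality.

Several ingredients come from other subjects. The linear algebra behind Theorem
\ref{Theorem_counter} is known in quantum coding theory: we use the existence of good codes
(Calderbank--Shor \cite{CS}) and the fact that the distance is not multiplicative under tensor
products of chain complexes (see Bravyi--Hastings \cite{BH} and Audoux--Couvreur \cite{AC}). The
number $\|\alpha\|_*$ is a continuous version of a fractional packing number in the blocking
theory of Fulkerson \cite{Fu}. Our calibrations should not be confused with the calibrations modulo
$\nu$ of \cite{M3}.

\subsection{Our methods}

The proofs have three parts. The first one realizes any weighted word norm on a vector space over
$\F$, up to a small error, as the volume norm on the homology of a manifold. We apply it to the
solution of a linear program dual to the definition of $\|\alpha\|_*$, and this produces the worst
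second factor.

The second part deals with competitors whose tangent planes are tilted with respect to the two
factors. The required estimate is a sharp bound for the mean absolute value of a Gaussian
determinant. In the spirit of \cite{EK}, we interpret this mean as the expected number of solutions
of a system of equations, which can never have more than four isolated solutions.

The third part turns an abstract measure on cocycles into a random geometric slice of a
competitor. Here we rely on Fleming's theorem \cite{Fl} that flat chains modulo two of finite mass
are rectifiable, which has no counterpart for real coefficients.

\section{Setup and results}
\label{Section_setup}

\subsection{Preliminaries}

For a linear map $L:E\to E'$ of Euclidean spaces, $J(L)$ is the product of its
$\min(\dim E,\dim E')$ singular values. For a Lipschitz map $g$ on a rectifiable set, $Jg$ is this
quantity for the tangential derivative. All singular simplices $\sigma$ are Lipschitz, and
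$\vol(\sigma)=\int J\sigma$. The volume of a singular chain is the sum of the volumes of its
simplices. By a $k$--rectifiable set we mean a Borel subset of a countable union of
$k$--dimensional $C^1$ submanifolds, and $\HH^k$ is the Hausdorff measure.

We use compactly supported flat chains modulo two in Euclidean space, with mass $\M$ and flat norm
$\mathcal F$. Manifolds are embedded isometrically. The following facts are standard, see
\cite{Fl}, \cite[4.2.26, 4.4.6]{Fe}, \cite{DH}.

\begin{enumerate}[(F1)]
\item A $k$--chain of finite mass is a $k$--rectifiable set, up to $\HH^k$--null sets. Addition is
the symmetric difference and $\M=\HH^k$. The mass in an open set is lower semicontinuous under flat
convergence.

\item Lipschitz maps $g$ act on chains, commute with $\partial$, and satisfy
$\M(g_\#Z)\le\int_ZJg\,d\HH^k$. If $g$ takes values in $\R^k$, then $g_\#Z$ is the set of points
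with an odd number of preimages in $Z$.

\item If $Z$ is a cycle of finite mass and $g$ is a Lipschitz map to a $p$--dimensional manifold,
then $Z\cap g^{-1}(z)$ is a $(k-p)$--cycle for almost every $z$. For real-valued $g$ it is the
boundary of $Z\cap\{g<z\}$. For a rectangular box $Q$ and any chain $Z$ of finite mass,
$\int\mathcal F(Z\cap(Q+x))\,dx\le C_Q\,\mathcal F(Z)$.

\item Let $X$ be a compact smooth manifold, possibly with boundary, or a compact polyhedron. The
chains of finite mass and finite boundary mass in $X$ compute $H_*(X)$. The cycles of a given class
and of mass at most $\lambda$ form a compact set. For $k\ge 1$, a $k$--cycle $Y$ of sufficiently
small mass bounds a chain in $X$ of mass at most $C_X\M(Y)^{(k+1)/k}$.

\item The number $\|\alpha\|$ is both the least mass of a flat cycle and the infimum of the volumes
of singular cycles in the class $\alpha$. Any neighborhood of $M$ contains polyhedral cycles which
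represent $\alpha$ in this neighborhood and have mass arbitrarily close to $\|\alpha\|$.
\end{enumerate}

\subsection{Main results}

Fix $p\ge1$ and $0\ne\alpha\in H_p(M)$. Let $\Omega_\alpha$ be the set of singular $p$--cocycles
$f$ with $f(\alpha)=1$. We regard $f$ as a function on simplices with values $0$ and $1$. In the
product topology $\Omega_\alpha$ is compact.

\begin{definition}
\label{Definition_calibration}
A \emph{calibration modulo two} for $\alpha$ is a Radon measure $\mu$ on $\Omega_\alpha$ such that
\begin{equation}
\label{eq_calibration}
 \mu\{f: f(\sigma)=1\}\le\vol(\sigma)\quad\text{for every singular $p$--simplex }\sigma.
\end{equation}
The supremum of $\mu(\Omega_\alpha)$ over all calibrations is denoted by $\|\alpha\|_*$.
\end{definition}

Each $f\in\Omega_\alpha$ equals $1$ on some simplex of any cycle representing $\alpha$. Hence
$\|\alpha\|_*\le\|\alpha\|$. In the case of equality we call $\alpha$, and each minimizing cycle in
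it, \emph{calibrated modulo two}.

\begin{theorem}[Product formula]
\label{Theorem_main}
Let $M$ be a closed Riemannian manifold, $p,q\ge1$, and $0\ne\alpha\in H_p(M)$.
\begin{itemize}
\item For every closed Riemannian manifold $M'$ and every $\beta\in H_q(M')$,
\begin{equation}
\label{eq_lower}
 \|\alpha\times\beta\|\ge\|\alpha\|_*\,\|\beta\|.
\end{equation}
\item For every $\eps>0$ there are a closed connected Riemannian manifold $M'$ and a nonzero class
$\beta\in H_q(M')$ such that
\begin{equation}
\label{eq_upper}
 \|\alpha\times\beta\|\le(\|\alpha\|_*+\eps)\,\|\beta\|.
\end{equation}
\end{itemize}
\end{theorem}

The infinitesimal form of \eqref{eq_lower} is the following statement.

\begin{theorem}[Unoriented comass inequality]
\label{Theorem_comass}
Let $a_i$ be simple $p$--covectors on $\R^m$ and let $b_j$ be simple $q$--covectors on $\R^n$.
Suppose that
$$
 \sum_i|a_i(\xi)|\le1,\qquad \sum_j|b_j(\eta)|\le1
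$$
for all unit simple $p$--vectors $\xi$ and $q$--vectors $\eta$. Then
$\sum_{i,j}|(a_i\wedge b_j)(\zeta)|\le1$ for every unit simple $(p+q)$--vector $\zeta$ in
$\R^m\times\R^n$.
\end{theorem}

\noindent{\bf Remark.} If all three absolute values are moved outside the sums, one obtains the
statement disproved in \cite{Zu}.

\smallskip

We turn to the Plateau problem. A chain $T$ of finite mass in $\R^n$ is \emph{minimizing} if
$\M(T)\le\M(T+Z)$ for every cycle $Z$.

\begin{definition}
\label{Definition_slicing}
A \emph{slicing system} for a $p$--chain $S$ of finite mass in $\R^m$ is a countable family of
locally Lipschitz maps $f_i:\R^m\to X_i$ to $p$--dimensional Riemannian manifolds, together with
Borel functions $w_i:X_i\to[0,\infty)$, such that
\begin{equation}
\label{eq_slicing_1}
 \sum_i\int_{X_i}w_i(z)\,\#\bigl(A\cap f_i^{-1}(z)\bigr)\,dz\le\HH^p(A)
\end{equation}
for every $p$--rectifiable set $A\subset\R^m$, and
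\begin{equation}
\label{eq_slicing_2}
 \sum_i\int_{X_i}w_i(z)\,\mathbf 1\bigl[\#(S\cap f_i^{-1}(z))\text{ is odd}\,\bigr]\,dz=\M(S).
\end{equation}
\end{definition}

\begin{theorem}[Euclidean products]
\label{Theorem_Euclid}
Let $p,q\ge1$. If a $p$--chain $S$ in $\R^m$ has a slicing system and $T$ is any minimizing
$q$--chain in $\R^n$, then $S\times T$ is minimizing in $\R^m\times\R^n$.
\end{theorem}

\section{Reformulations and corollaries}
\label{Section_corollaries}

\subsection{Linear programming}

Let $\mathcal S$ be a finite set of singular $p$--simplices in $M$. We call weights $c_\sigma\ge0$,
$\sigma\in\mathcal S$, \emph{blocking} if
\begin{equation}
\label{eq_blocking}
 \sum_{\sigma\in\mathcal S:\ f(\sigma)=1}c_\sigma\ge1\quad\text{for all }f\in\Omega_\alpha.
\end{equation}

\begin{proposition}
\label{Proposition_duality}
The supremum in Definition \ref{Definition_calibration} is attained. It equals the infimum of
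$\sum_\sigma c_\sigma\vol(\sigma)$ over all finite sets $\mathcal S$ and all blocking weights.
\end{proposition}

\begin{proof}
Integrating \eqref{eq_blocking} against a calibration $\mu$ gives
$\mu(\Omega_\alpha)\le\sum c_\sigma\vol(\sigma)$. Conversely, let $\Lambda$ be the infimum, and let
$\mathcal S$ contain the simplices of a cycle representing $\alpha$, so that blocking weights on
$\mathcal S$ exist. The elements of $\Omega_\alpha$ have finitely many restrictions to
$\mathcal S$. By the duality theorem for finite linear programs, some finitely supported measure on
$\Omega_\alpha$ of total mass $\Lambda$ satisfies \eqref{eq_calibration} for all
$\sigma\in\mathcal S$. The sets $\{f:f(\sigma)=1\}$ are open and closed, so each condition
\eqref{eq_calibration} is weak-$*$ closed. The Radon measures of mass $\Lambda$ form a weak-$*$
compact set, and therefore one of them satisfies all the conditions.
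\end{proof}

\subsection{Cycles whose products are always minimizing}

\begin{corollary}
\label{Corollary_criterion}
For a minimizing cycle $S$ in a nonzero class $\alpha\in H_p(M)$ the following are equivalent.
\begin{enumerate}
\item $S$ is calibrated modulo two.
\item $S\times T$ is minimizing for every minimizing cycle $T$ of positive dimension in every
closed Riemannian manifold.
\item The same holds for all one-dimensional $T$.
\end{enumerate}
Moreover, a product of classes calibrated modulo two is calibrated modulo two.
\end{corollary}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is \eqref{eq_lower}, and $(3)\Rightarrow(1)$ is
\eqref{eq_upper} with $q=1$. For the last claim, two applications of \eqref{eq_lower} give
$\|\alpha\times\beta\times\gamma\|\ge\|\alpha\|_*\|\beta\|_*\|\gamma\|$ for every class $\gamma$ of
positive degree. By \eqref{eq_upper} this implies
$\|\alpha\times\beta\|_*\ge\|\alpha\|_*\|\beta\|_*$. On the other hand,
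$\|\alpha\times\beta\|_*\le\|\alpha\times\beta\|\le\|\alpha\|\,\|\beta\|$.
\end{proof}

\begin{corollary}
Let $1\le p\le m$ and give $\mathbb{RP}^m$ a round metric of any radius. For every minimizing cycle
$T\subset M'$ of positive dimension, $\mathbb{RP}^p\times T$ is minimizing in
$\mathbb{RP}^m\times M'$.
\end{corollary}

\begin{proof}
Let $\alpha=[\mathbb{RP}^p]$ and let $W$ be a projective subspace of codimension $p$. A cocycle
representing the Thom class of $W$ belongs to $\Omega_\alpha$ and vanishes on the simplices which
miss $W$. Thus, for any blocking weights, the simplices meeting $W$ have total weight at least $1$.
By the Crofton formula a uniformly random $W$ meets $\sigma$ with probability at most
$\vol(\sigma)/\vol(\mathbb{RP}^p)$. Proposition \ref{Proposition_duality} gives
$\|\alpha\|_*\ge\vol(\mathbb{RP}^p)$, and we apply \eqref{eq_lower}.
\end{proof}

\subsection{Projections and retractions}

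Two standard proofs of minimality produce slicing systems.

First, let $f_i$ be orthogonal projections onto $p$--planes and let $w_i\ge0$ be constants with
$\sum_iw_iJ(f_i|_E)\le1$ for all $p$--planes $E$. Suppose that equality holds for almost all tangent
planes of $S$, and that almost every fiber of each $f_i$ meets $S$ at most once. Then
\eqref{eq_slicing_1} and \eqref{eq_slicing_2} follow from the area formula. This is the projection
method, cf.\ \cite{M1}, \cite{L2}.

Second, let $S$ be the part in the unit ball of a cone $C$ which is smooth away from the origin.
Let $\Pi$ be a continuous retraction onto $C$ which is locally Lipschitz and area-nonincreasing
outside $\Pi^{-1}(0)$, cf.\ \cite{La}. Cover almost all of $S$ by disjoint closed coordinate balls
$B_i\subset S\setminus\{0\}$. Let $f_i$ be $\Pi$ followed by the map
$C\to B_i/\partial B_i\cong\Sp^p$ collapsing the complement of $B_i$, and let $w_i(z)\,dz$ be the
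image of the area measure of $B_i$. This is again a slicing system.

In both cases Theorem \ref{Theorem_Euclid} shows that the product of $S$ with an arbitrary
minimizing chain is minimizing.

\section{Random determinants and tilted planes}
\label{Section_determinants}

Let $\gamma_p$ be the mean absolute value of the determinant of a $p\times p$ matrix with
independent standard Gaussian entries. From now on $k=p+q$, and $\pi$, $\pi'$ are the projections of
$\R^m\times\R^n$ onto the two factors.

\subsection{Two lemmas}

\begin{lemma}
\label{Lemma_determinant}
Let $A$, $B$ be positive semidefinite $k\times k$ matrices with $A+B=I$. Let $X$ be a $k\times k$
matrix with independent centered Gaussian columns, $p$ of them with covariance $A$ and $q$ of them
with covariance $B$. Then $\E|\det X|\le\gamma_p\gamma_q$.
\end{lemma}

\begin{proof}
We may assume that $A$ and $B$ are diagonal, with entries $c_i^2$ and $s_i^2$, and by continuity
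that all $c_i,s_i$ are positive. Take independent standard Gaussian vectors $x_i\in\R^{p+1}$,
$y_i\in\R^{q+1}$ and define a random map $F:\Sp^p\times\Sp^q\to\R^k$ by
$$
 F_i(u,v)=c_i\langle x_i,u\rangle+s_i\langle y_i,v\rangle,\qquad i=1,\dots,k.
$$
At each point the value of $F$ is a standard Gaussian vector. It is independent of the derivative,
whose matrix in orthonormal frames has the law of $X$. The Kac--Rice formula
\cite[Theorem 6.2]{AW} therefore reads
\begin{equation}
\label{eq_Kac_Rice}
 \E\,\#F^{-1}(0)=\vol(\Sp^p)\vol(\Sp^q)\,(2\pi)^{-k/2}\,\E|\det X|.
\end{equation}
In particular, $F^{-1}(0)$ is almost surely finite.

The equations $F_i=0$ are linear in $(u,v)\in\R^{k+2}$, and almost surely they define a
two-dimensional subspace. The zeros of $F$ are the points of the circle $|u|^2+|v|^2=2$ in this
subspace at which the quadratic form $|u|^2-|v|^2$ vanishes. If there are finitely many such points,
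then there are at most four. So \eqref{eq_Kac_Rice} is at most $4$.

The same formula for $p$ random linear equations on $\Sp^p$, which have exactly two solutions,
gives $\vol(\Sp^p)(2\pi)^{-p/2}\gamma_p=2$, and likewise for $q$. The lemma follows.
\end{proof}

\noindent{\bf Remark.} Equality holds when $A$ is a projection of rank $p$. For $p=q$ and
$A=B=I/2$ the ratio of the two sides tends to $1/\sqrt2$ as $p\to\infty$.

\smallskip

Let $P\subset\R^m\times\R^n$ be a $k$--dimensional subspace, where $p\le m$ and $q\le n$. For
surjective linear maps $L:P\to\R^q$ and $K:P\to\R^p$ set
$$
 j(L)=J(L)\,J(\pi|_{\ker L}),\qquad j'(K)=J(K)\,J(\pi'|_{\ker K}),
$$
and let $j$, $j'$ vanish on the maps which are not surjective. Let $G$ and $H$ be independent
standard Gaussian matrices of sizes $p\times m$ and $q\times n$.

\begin{lemma}
\label{Lemma_tilt}
We have
\begin{equation}
\label{eq_tilt}
 \E\,j(H\pi'|_P)\le\gamma_q.
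\end{equation}
Further, let $K_i:P\to\R^p$ be countably many linear maps and let $w_i\ge0$. If
\begin{equation}
\label{eq_hypothesis}
 \sum_iw_i\,J(K_i|_E)\le J(\pi|_E)\quad\text{for all $p$--dimensional subspaces }E\subset P,
\end{equation}
then $\sum_iw_i\,j'(K_i)\le1$.
\end{lemma}

\begin{proof}
For a linear map $D:E\to\R^m$ with $\dim E=p$, rotation invariance gives
\begin{equation}
\label{eq_Cauchy}
 \E\,J(GD)=\gamma_p\,J(D),
\end{equation}
and similarly for $H$. The map $(K,L):P\to\R^k$ satisfies
$$
 |\det(K,L)|=J(L)\,J(K|_{\ker L})=J(K)\,J(L|_{\ker K}).
$$
Consequently,
$$
 \gamma_p\,j(L)=\E|\det(G\pi,L)|,\qquad \gamma_q\,j'(K)=\E|\det(K,H\pi')|.
$$
The rows of $(G\pi,H\pi')|_P$ are independent Gaussian vectors in $P$ with covariances
$(\pi|_P)^*\pi|_P$ and $(\pi'|_P)^*\pi'|_P$, whose sum is the identity. Thus \eqref{eq_tilt} is
Lemma \ref{Lemma_determinant}. Next, \eqref{eq_hypothesis} with $E=\ker L$ says that
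$\sum_iw_i|\det(K_i,L)|\le j(L)$. We put $L=H\pi'|_P$, take expectations, and use \eqref{eq_tilt}.
\end{proof}

\subsection{Proof of Theorem \ref{Theorem_comass}}

Let $P$ be the plane of $\zeta$. Since $a_i$ is simple, it is the pullback of the volume form under
a linear map $A_i:\R^m\to\R^p$. The maps $K_i=A_i\pi|_P$ satisfy \eqref{eq_hypothesis} with
$w_i=1$. If $K_i$ is not surjective, then $(a_i\wedge b_j)(\zeta)=0$. Otherwise, let $\eta_i$ be a
unit $q$--vector of $\ker K_i$. Then
$$
 \sum_j|(a_i\wedge b_j)(\zeta)|=J(K_i)\sum_j|b_j(\pi'\eta_i)|\le j'(K_i),
$$
and we sum over $i$ using Lemma \ref{Lemma_tilt}. \qed

\section{Manifolds with prescribed norms}

In this section we prove Theorem \ref{Theorem_counter} and the second half of Theorem
\ref{Theorem_main}.

\subsection{Realization of word norms}

Let $V\ne0$ be a vector space over $\F$ spanned by $v_1,\dots,v_s$, and let $c_1,\dots,c_s>0$. The
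\emph{word norm} of $v\in V$ is
$$
 |v|=\min\Bigl\{\sum_{i\in I}c_i:\ \sum_{i\in I}v_i=v\Bigr\}.
$$

\begin{lemma}
\label{Lemma_realization}
For any $q\ge1$ and $\eps>0$ there is a closed connected Riemannian manifold $X$ with $H_q(X)=V$
such that each $v_i$ is represented by an embedded sphere $\Sigma_i$ of volume $c_i$, and
$\|v\|\ge(1-\eps)|v|$ for all $v\in V$.
\end{lemma}

\begin{proof}
Take $X=(\Sp^q)^{\dim V}\times\Sp^{q+1}$ and identify $H_q(X)$ with $V$. Every class is represented
by a map of $\Sp^q$. Since $\dim X\ge2q+1$, general position gives disjoint embedded spheres
$\Sigma_i$ in the classes $v_i$. Choose a metric $g$ in which $\vol(\Sigma_i)=c_i$. Let $d_i$ be the
distance to $\Sigma_i$ and $d=\min_id_i$. Fix $\eta>0$ so small that the sets $\{d_i\le3\eta\}$ are
disjoint tubular neighborhoods whose projections onto $\Sigma_i$ expand $q$--volumes by at most
$1+\eps$.

For small $\delta>0$ let $g_\delta=\lambda^2g$, where $\lambda$ is a smooth function with values in
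$[\delta,1]$, equal to $\delta$ on the spheres and to $1$ on $\{d\ge\eta\}$. Let $Z$ be a
$g_\delta$--minimizing cycle in a class $v\ne0$. Its mass is at most $\delta^q|v|$. By (F3) and the
coarea inequality, for some $t\in(\eta,2\eta)$ the cycles $Y_i=Z\cap\{d_i=t\}$ bound the chains
$Z\cap\{d_i<t\}$ and have total mass at most $\delta^q|v|/\eta$.

If $q=1$, then this mass counts points, so all $Y_i$ vanish for small $\delta$, and we set $A_i=0$.
If $q\ge2$, we apply (F4) in $\{\eta\le d_i\le2\eta\}$, where the metric does not depend on
$\delta$. It provides chains $A_i$ in these sets with $\partial A_i=Y_i$ and
$\M(A_i)=O(\delta^{q^2/(q-1)})=o(\delta^q)$. In both cases $Z$ is the sum of the cycles
$$
 Z_i=Z\cap\{d_i<t\}+A_i,\quad 1\le i\le s,\qquad Z_0=Z\cap\{d\ge t\}+\sum_iA_i.
$$
The cycle $Z_0$ lies in $\{d\ge\eta\}$ and has $g$--mass $O(\delta^q)$, so it is a boundary for
small $\delta$. Let $I$ be the set of $i\ge1$ for which $Z_i$ is homologically nontrivial in the
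tubular neighborhood of $\Sigma_i$. Then $v=\sum_{i\in I}v_i$. For $i\in I$ the cycle $Z_i$ projects
onto $\Sigma_i$, so its $g_\delta$--mass is at least $\delta^qc_i/(1+\eps)$. Hence
$$
 \M(Z)\ge\frac{\delta^q|v|}{1+\eps}-o(\delta^q).
$$
As $V$ is finite, the metric $\delta^{-2}g_\delta$ with small $\delta$ has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{Theorem_counter}}

Let $s=2r+1$ and let $e_1,\dots,e_s$ be the standard basis of $\F^s$. Choose a uniformly random
basis $b_0,\dots,b_{2r}$, and let $b_0^*,\dots,b_{2r}^*$ be its dual with respect to the dot
product. Put
$$
 C=\operatorname{span}(b_1,\dots,b_r),\qquad C'=\operatorname{span}(b^*_{r+1},\dots,b^*_{2r}).
$$
Each of the $2^{r+1}$ linear combinations which form the cosets $b_0+C$ and $b_0^*+C'$ is uniformly
distributed on $\F^s\setminus\{0\}$. At most $2^{0.47s}$ vectors have at most $s/10$ nonzero
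coordinates. Since $2^{r+1}2^{0.47s}<2^s-1$ for large $s$, we can fix a basis for which neither
coset contains such a vector.

Apply Lemma \ref{Lemma_realization} with error $1/2$ to $\F^s/C$ in degree $p$ and to $\F^s/C'$ in
degree $q$, taking the images of $e_i$ as generators of weight $1$. We get manifolds $M$, $M'$ with
spheres $\Sigma_i$, $\Sigma_i'$ of unit volume. The classes $\alpha=[b_0]$ and $\beta=[b_0^*]$ have
norms at least $s/20$. In the identity
$$
 \sum_{i=1}^se_i\otimes e_i=\sum_{l=0}^{2r}b_l\otimes b_l^*
$$
all terms with $l\ne0$ vanish in $(\F^s/C)\otimes(\F^s/C')$. Thus the cycle
$\sum_i\Sigma_i\times\Sigma_i'$ represents $\alpha\times\beta$, and
$$
 \|\alpha\times\beta\|\le s\le\frac{400}{s}\,\|\alpha\|\,\|\beta\|.
$$
It remains to take $s>400/\eps$. \qed

\subsection{Proof of the upper bound in Theorem \ref{Theorem_main}}

Fix $0<\eps<1$. By Proposition \ref{Proposition_duality} there are blocking weights $c_\sigma$,
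$\sigma\in\mathcal S$, with $\sum c_\sigma\vol(\sigma)\le\|\alpha\|_*+\eps$, and we may take them
positive. Let $\mathcal S'$ be the set of $(p-1)$--dimensional faces of these simplices, and let
$d:\F^{\mathcal S'}\to\F^{\mathcal S}$ be the coboundary.

Let $B\subset\F^{\mathcal S}$ consist of the restrictions of the cocycles $f$ on $M$ with
$f(\alpha)=0$. It contains the image of $d$, because a function on $\mathcal S'$ extends to a
cochain on $M$. Set $V=\F^{\mathcal S}/B$, with the indicator functions $\mathbf 1_\sigma$ as
generators of weights $c_\sigma$. The restrictions of the elements of $\Omega_\alpha$ form exactly
one coset $\beta\in V$, and \eqref{eq_blocking} says that $|\beta|\ge1$. Lemma
\ref{Lemma_realization} gives a manifold $M'$ with $H_q(M')=V$, spheres $\Sigma_\sigma$ of volumes
$c_\sigma$, and $\|\beta\|\ge1-\eps$.

Triangulate the spheres, and for $\varphi\in\F^{\mathcal S}$ write
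$\Sigma(\varphi)=\sum_\sigma\varphi(\sigma)\Sigma_\sigma$. This singular cycle is a boundary when
$\varphi$ is in the image of $d$. Hence there is a linear map $\Psi$ from this image to the singular
$(q+1)$--chains of $M'$ with $\partial\Psi(\varphi)=\Sigma(\varphi)$. Consider the chain
$$
 R=\sum_{\sigma\in\mathcal S}\sigma\times\Sigma_\sigma+
 \sum_{\tau\in\mathcal S'}\tau\times\Psi(d\mathbf 1_\tau).
$$
The boundary of the first sum is $\sum_\tau\tau\times\Sigma(d\mathbf 1_\tau)$. The boundary of the
second one is the same chain plus $\sum_\rho\rho\times\Psi(dd\mathbf 1_\rho)=0$, where $\rho$ runs
over the $(p-2)$--dimensional faces. So $R$ is a cycle.

To find its class we evaluate products $f\times g$ of cocycles on it. In bidegree $(p,q)$ the value
is $g(\Sigma(f|_{\mathcal S}))=f(\alpha)g(\beta)$. In bidegree $(p-1,q+1)$ it is
$g(\Psi(d(f|_{\mathcal S'})))=0$. The other bidegrees do not occur in $R$. By the K\"unneth formula
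$R$ represents $\alpha\times\beta$.

Finally, multiply all lengths in $M'$ by $t>0$. Then $\|\beta\|\ge(1-\eps)t^q$, while
$$
 \vol(R)\le(\|\alpha\|_*+\eps)\,t^q+O(t^{q+1}).
$$
Taking $t$ small and recalling that $\eps$ was arbitrary, we obtain \eqref{eq_upper}. \qed

\section{Random slices}

In this section we prove \eqref{eq_lower}. Let $\mu$ be a calibration of total mass
$\Lambda=\|\alpha\|_*$. We may assume that $\Lambda>0$. The letter $f$ denotes a random cocycle
with law $\mu/\Lambda$.

Fix $\kappa>1$. Embed $M\subset\R^m$ and $M'\subset\R^n$, and take open tubular neighborhoods $U$,
$U'$ whose retractions $\varrho$, $\varrho'$ expand $p$--volumes and $q$--volumes, respectively, by
at most $\kappa$. Let $R$ be a polyhedral $k$--cycle in $U\times U'$ representing
$\alpha\times\beta$. We write $R$ as the sum of the $k$--simplices of a finite simplicial complex,
whose union is denoted by $|R|$. By (F5) it is enough to prove that
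\begin{equation}
\label{eq_goal}
 \Lambda\,\|\beta\|\le\kappa^2\,\M(R).
\end{equation}

We first cut $R$ by cubical cycles dual to $f$. The resulting slices are jagged, and their mass is
controlled only up to a constant. We recover the sharp constant after passing to a limit.

\subsection{Cubical slices}

For a polyhedral $p$--chain $c$ in $U$, let $f\langle c\rangle$ be the value of $f$ on the image
under $\varrho$ of an affine singular chain representing $c$. Two representatives give the same
value almost surely. Indeed, their sum lies in a $p$--dimensional polyhedron, and for a suitable
triangulation it defines the zero class in the homology relative to the $(p-1)$--skeleton. So it is
a boundary plus simplices of zero volume, and on those $f$ vanishes almost surely by
\eqref{eq_calibration}. Thus $f\langle c\rangle$ is almost surely additive in $c$ and zero on
boundaries, and
\begin{equation}
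\label{eq_probability}
 \mathbb P\bigl(f\langle c\rangle=1\bigr)\le\kappa\,\M(c)/\Lambda.
\end{equation}

Let $h$ run over a sequence tending to $0$. For each $h$ take a translate of the standard cubical
grid of mesh $h$ in $\R^m$. For a face $\sigma$ of the grid, let $\sigma^*$ be the face of the dual
grid which has the same center and the complementary dimension. We choose the translate so that the
restriction of $\pi$ to the affine span of each simplex of $|R|$ is transversal to the affine span
of each dual face. For a convex polytope $e\subset|R|$ we say that $e$ is \emph{in general position}
if all its faces have the same transversality property.

Using the standard compatible triangulations of the faces of the grid, define
$$
 W_h=\sum_{\dim\sigma=p,\ \sigma\subset U}f\langle\sigma\rangle\,\sigma^*,\qquad
 Z_h=R\cap\pi^{-1}(W_h).
$$
For small $h$, the chain $W_h$ has no boundary in a neighborhood of $\pi(|R|)$, and there it is
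Poincar\'e dual to the class $\varrho^*[f]$. Hence its transversal preimage $Z_h$ is a polyhedral
$q$--cycle in $|R|$ representing the cap product $(\varrho\pi)^*[f]\frown[R]$. In particular,
\begin{equation}
\label{eq_class}
 (\varrho'\pi')_*[Z_h]=f(\alpha)\,\beta=\beta.
\end{equation}
For each $h$ the random cycle $Z_h$ takes finitely many values.

\begin{lemma}
\label{Lemma_limit}
Along a subsequence, $Z_h$ converges in law, for the flat topology, to a random cycle $Z$ in $|R|$
which satisfies \eqref{eq_class} and $\E\,\M(Z)<\infty$. Almost surely $Z$ has no mass on the
$(k-1)$--skeleton of $|R|$.
\end{lemma}

\begin{proof}
Let $O\subset|R|$ be the complement of finitely many closed convex polytopes. By
\eqref{eq_probability},
$$
 \E\,\HH^q(Z_h\cap O)\le\frac\kappa\Lambda\sum_{\dim\sigma=p}h^p\,
 \HH^q\bigl(O\cap\pi^{-1}(\sigma^*)\bigr).
$$
Let $\pi_I$ be the projection of $\R^m\times\R^n$ onto a coordinate $p$--plane of $\R^m$. The terms
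with $\sigma$ parallel to this plane form a Riemann sum for
$\int\HH^q(O\cap\pi_I^{-1}(z))\,dz\le\HH^k(O)$. Here the $k$--simplices on which $\pi_I$ has rank
less than $p$ contribute nothing, by transversality. For the others the integrand is bounded and
almost everywhere continuous. Therefore,
\begin{equation}
\label{eq_crude}
 \limsup_{h\to0}\E\,\HH^q(Z_h\cap O)\le\frac\kappa\Lambda\binom mp\HH^k(O).
\end{equation}
By (F4), the cycles in $|R|$ of mass at most $\lambda$ satisfying \eqref{eq_class} form a compact
set. So \eqref{eq_crude} with $O=|R|$ shows that the laws of $Z_h$ are tight in the union of these
sets, and a subsequence converges. By lower semicontinuity, the right-hand side of \eqref{eq_crude}
also bounds $\E\,\HH^q(Z\cap O)$. It remains to shrink $O$ to the $(k-1)$--skeleton.
\end{proof}

The next lemma is a form of the Federer--Fleming deformation, cf.\ \cite{W}.

\begin{lemma}
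\label{Lemma_parity}
Let $\tau$ be a $p$--dimensional convex polytope in general position, contained in the interior of a
$k$--simplex of $R$. For small $h$,
$$
 \mathbb P\bigl(\#(Z_h\cap\tau)\text{ is odd}\,\bigr)\le
 \frac\kappa\Lambda\bigl(\M(\pi_\#\tau)+Ch\bigr),
$$
where $C$ and the admissible range of $h$ depend only on $R$, $U$ and the number of faces of $\tau$.
\end{lemma}

\begin{proof}
For an $l$--dimensional convex polytope $e$ in general position set
$$
 De=\sum_{\dim\sigma=l}\#\bigl(e\cap\pi^{-1}(\sigma^*)\bigr)\,\sigma.
$$
For an $(l-1)$--face $\rho$ of the grid, $e\cap\pi^{-1}(\rho^*)$ is empty or a segment. Counting its
endpoints gives $\partial D=D\partial$. By construction, the parity in the statement equals
$f\langle D\tau\rangle$.

Subdivide $\tau$ by a generic cubical grid of mesh $h$ in its affine span. The cells $e$ of all
dimensions are in general position and have a bounded number of faces. By induction on the
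dimension, define $Ke$ as the cone over the cycle $\pi_\#e+De+K\partial e$ with vertex at a point of
$\pi(e)$. Then $Ke$ lies within distance $O(h)$ of $\pi(e)$, and
$$
 \partial Ke+K\partial e=\pi_\#e+De,\qquad \M(Ke)=O(h^{\dim e+1}).
$$
Summing over the $p$--cells, we find that $D\tau$ and $\pi_\#\tau+K\partial\tau$ differ by a
boundary in $U$. The chain $\partial\tau$ consists of $O(h^{1-p})$ cells, so
$\M(K\partial\tau)=O(h)$. Now use \eqref{eq_probability}.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{Theorem_main}}

Let $\Delta$ be a $k$--simplex of $R$ and let $P$ be the linear subspace parallel to it. Fix a
closed $k$--dimensional convex polytope $\Delta'$ in the interior of $\Delta$ and a surjective
linear map $L:P\to\R^q$. We also view $L$ as an affine map on $\Delta$. We claim that
\begin{equation}
\label{eq_claim}
 \E\int_{Z\cap\operatorname{int}\Delta'}JL\,d\HH^q\le\frac\kappa\Lambda\,j(L)\,\HH^k(\Delta).
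\end{equation}

Let $Q_r(x)$ be the $k$--dimensional cube with center $x\in\Delta$, side $r$, and edges parallel to
a fixed orthonormal basis of $P$. For a $q$--chain $Y$ of finite mass in $|R|$ put
$$
 \Theta_r(Y)=r^{-k}\int_{\{x:\ Q_r(x)\subset\Delta'\}}\M\bigl(L_\#(Y\cap Q_r(x))\bigr)\,dx.
$$
This functional is lower semicontinuous. Indeed, by (F3) every convergent sequence of chains has a
subsequence whose restrictions to $Q_r(x)$ converge for almost all $x$, and then (F1) and Fatou's
lemma apply. With $\tau_{x,y}=Q_r(x)\cap L^{-1}(y)$, property (F2) gives
\begin{equation}
\label{eq_Theta}
 \Theta_r(Y)=r^{-k}\int_{\{x:\ Q_r(x)\subset\Delta'\}}\int_{\R^q}
 \mathbf 1\bigl[\#(Y\cap\tau_{x,y})\text{ is odd}\,\bigr]\,dy\,dx.
\end{equation}

For almost all $(x,y)$ the set $\tau_{x,y}$ is empty or is a $p$--dimensional polytope in general
position, with a bounded number of faces. By the coarea formula,
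$\int\M(\pi_\#\tau_{x,y})\,dy=r^kj(L)$. Thus, for fixed $r$, Lemmas \ref{Lemma_limit} and
\ref{Lemma_parity} yield
$$
 \E\,\Theta_r(Z)\le\liminf_{h\to0}\E\,\Theta_r(Z_h)\le\frac\kappa\Lambda\,j(L)\,\HH^k(\Delta),
$$
the limit being taken along the subsequence of Lemma \ref{Lemma_limit}.

Now we use the rectifiability of $Z$. For almost every $y$ the set $Z\cap\Delta\cap L^{-1}(y)$ is
finite. When $r$ is small, the cubes $Q_r(x)$ separate its points, and each of its points in
$\operatorname{int}\Delta'$ contributes exactly $r^k$ to the integral over $x$ in \eqref{eq_Theta}.
By dominated convergence and the area formula,
$$
 \lim_{r\to0}\Theta_r(Z)=\int_{\R^q}\#\bigl(Z\cap\operatorname{int}\Delta'\cap L^{-1}(y)\bigr)\,dy
 =\int_{Z\cap\operatorname{int}\Delta'}JL\,d\HH^q.
$$
Fatou's lemma proves \eqref{eq_claim}. For non-surjective $L$ both sides of \eqref{eq_claim} vanish.

We substitute $L=H\pi'|_P$ into \eqref{eq_claim} and average over the Gaussian matrix $H$. We use
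\eqref{eq_Cauchy} on the left and \eqref{eq_tilt} on the right. After cancelling $\gamma_q$ and
letting $\Delta'$ exhaust the interior of $\Delta$, we get
$$
 \E\int_{Z\cap\operatorname{int}\Delta}J\pi'\,d\HH^q\le\frac\kappa\Lambda\,\HH^k(\Delta).
$$
Since $Z$ has no mass on the $(k-1)$--skeleton, summation over $\Delta$ and \eqref{eq_class} give
$$
 \|\beta\|\le\E\,\M\bigl((\varrho'\pi')_\#Z\bigr)\le\kappa\,\E\int_ZJ\pi'\,d\HH^q
 \le\frac{\kappa^2}\Lambda\,\M(R).
$$
This is \eqref{eq_goal}, and Theorem \ref{Theorem_main} is proved. \qed

\section{The Plateau problem}
\label{Section_Euclid}

It remains to prove Theorem \ref{Theorem_Euclid}. Here the slices are given in advance, so no limit
transition is needed. Let $(f_i,w_i)$ be a slicing system for $S$ and write $g_i=f_i\circ\pi$. We
first convert \eqref{eq_slicing_1} into a pointwise statement.

\begin{lemma}
\label{Lemma_pointwise}
Let $R\subset\R^m\times\R^n$ be $k$--rectifiable. At $\HH^k$--almost every $x\in R$ the tangential
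derivatives $K_i$ of the maps $g_i$ exist on the tangent plane $P$ of $R$, and they satisfy
\eqref{eq_hypothesis} with the weights $w_i(g_i(x))$.
\end{lemma}

\begin{proof}
We may assume that $R$ is the image of an open ball $B\subset\R^k$ under a $C^1$ embedding $\phi$.
By Rademacher's theorem all $g_i\circ\phi$ are differentiable almost everywhere. Fix a
$p$--dimensional subspace $E\subset\R^k$. For every Borel set $A\subset B$ contained in a translate
of $E$ we have
$$
 \sum_i\int_A(w_i\circ g_i\circ\phi)\,J(g_i\circ\phi)\,d\HH^p\le\int_AJ(\pi\circ\phi)\,d\HH^p,
$$
with Jacobians taken along $E$. To see this, note that both sides vanish on the part of $A$ where
$J(\pi\circ\phi)=0$. The rest of $A$ splits into countably many pieces on which $\pi\circ\phi$ is
injective, and on each piece the inequality is \eqref{eq_slicing_1}, by the area formula.

By Fubini's theorem the inequality between the integrands holds almost everywhere in $B$. So at
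almost every point it holds for a countable dense set of subspaces $E$, and then for all $E$ by
Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem_Euclid}]
Let $R=S\times T+Z$, where $Z$ is a $k$--cycle, which we may assume to have finite mass. By (F3),
for almost every $z\in X_i$ the slice $R_{i,z}=R\cap g_i^{-1}(z)$ differs from
$(S\cap f_i^{-1}(z))\times T$ by a cycle. If $\#(S\cap f_i^{-1}(z))$ is odd, then $\pi'_\#R_{i,z}$
differs from $T$ by a cycle, and the minimality of $T$ gives
$$
 \M(T)\le\M(\pi'_\#R_{i,z})\le\int_{R_{i,z}}J\pi'\,d\HH^q.
$$
We multiply this by $w_i(z)$, integrate over such $z$, and sum over $i$. By \eqref{eq_slicing_2} and
the coarea formula,
$$
 \M(S)\,\M(T)\le\sum_i\int_{X_i}w_i(z)\int_{R_{i,z}}J\pi'\,d\HH^q\,dz
 =\int_R\sum_iw_i(g_i(x))\,j'(K_i)\,d\HH^k(x).
$$
By Lemmas \ref{Lemma_pointwise} and \ref{Lemma_tilt} the last integrand is at most $1$ almost
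everywhere. Hence $\M(S\times T)=\M(S)\,\M(T)\le\M(R)$.
\end{proof}

\end{document}
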